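\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\val}{\mathrm{val}}
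\newcommand{\st}{\mathrm{st}}

\title[Classical specializations of $\Lambda$-adic Siegel Eisenstein series]
{The classical specializations of semi-ordinary $\Lambda$-adic Siegel Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$, every tame character and every genus $n$, we study at which points of the weight space the semi-ordinary $\Lambda$-adic Siegel Eisenstein series is a classical modular form. Outside an explicit finite set, these are exactly the arithmetic points of weight $\kappa\ge (n+1)/2$. At each point of the finite set the family has at most a simple pole, and the residue is a combination of genus theta series multiplied by values of the $p$-adic zeta function at odd positive integers. This removes all restrictions on the prime and the character from a theorem of Kawamura, and replaces its weight bound by the optimal one.
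\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $M$ a positive integer prime to $p$, $\chi$ a Dirichlet character modulo $M$, and $\omega$ the Teichm\"uller character. Fix an integer $a$ such that $\chi\omega^a$ is even. Put $\Lambda=\Z_p[\chi][[X]]$ and $u=1+\bp$, where $\bp=4$ if $p=2$ and $\bp=p$ otherwise. To an integer $\kappa$ and a character $\varepsilon$ of $1+\bp\Z_p$ of finite order we attach a point, a character and a level:
\begin{equation}\label{eq:point}
x_{\kappa,\varepsilon}=\varepsilon(u)u^{\kappa}-1,\qquad
\psi=\chi\omega^{a-\kappa}\varepsilon,\qquad
N=M\cdot\mathrm{lcm}\bigl(p,\mathrm{cond}(\omega^{a-\kappa}\varepsilon)\bigr).
\end{equation}
For every $\kappa\ge1$, the ordinary $\Lambda$-adic Eisenstein series of genus $1$ (cf.\ \cite{Se,Hi}) specializes at $X=x_{\kappa,\varepsilon}$ to the modular form
\[
\frac12L(1-\kappa,\psi)+\sum_{m\ge1}\sum_{d\mid m}\psi(d)d^{\kappa-1}q^m
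\]
of weight $\kappa$ and level $N$, where $\psi$ is read modulo $N$. The family has a pole only at $\kappa=0$ with $\psi$ trivial, and its residue there is a constant. In higher genus, Kawamura obtained the following result.

\begin{fact}[Theorems 4.4, 5.1 and 5.4 in \cite{Kaw}]\label{fact}
{\it Assume that $p$ is odd, and that either $M=1$, or else $M$ is odd, $\chi$ is primitive and no local component of $\chi$ is quadratic. There is a formal Fourier expansion $\cE^{(n)}_{\chi\omega^a}(X)$ of genus $n$ which has coefficients in $\Lambda$ after multiplication by a polynomial of degree $3[n/2]+1$, and whose value at $x_{\kappa,\varepsilon}$, for $\kappa>n(n+1)/2$, is a Hecke eigenform of weight $\kappa$, level $N$ and character $\psi$ fixed by $U_{p,n}$. Unless $\omega^{a-\kappa}\varepsilon$ has order two, $\kappa>n+1$ suffices.}
\end{fact}

Our purpose is to find the exact range of this statement. We allow every $p$, $M$ and $\chi$. Call $x_{\kappa,\varepsilon}$ {\it exceptional} if
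\begin{equation}\label{eq:exc}
1\le\kappa\le n/2\ \text{ and $\psi^2$ is trivial},\qquad\text{or}\qquad \kappa=0\ \text{ and $\psi$ is trivial}.
\end{equation}
The exceptional points form a finite set $\Sigma$, which is empty unless $\chi^2$ is trivial. We define $\cE^{(n)}_{\chi\omega^a}$ in general in \S4 and prove the following (cf.\ Theorems \ref{thm:family} and \ref{thm:main} below).
\begin{enumerate}
\item[(a)] The specialization at $x_{\kappa,\varepsilon}$ is a nonzero Hecke eigenform of weight $\kappa$, level $N$ and character $\psi$, fixed by $U_{p,n}$, for all $\kappa\ge(n+1)/2$.
\item[(b)] The polynomial $\prod_{x\in\Sigma}(X-x)$ clears all denominators. The residue at an exceptional point is an explicit nonzero combination of genus theta series of rank $2\kappa$, multiplied by $\prod_{j=1}^{[n/2]-\kappa}\zeta_p(2j+1)$. Here $\zeta_p(2j+1)=L_p(2j+1,\omega^{-2j})$.
\item[(c)] At no other point of the open unit disc does the family give a nonzero classical form of any integral weight and level, however it is normalized. In particular, the bound in (a) is optimal.
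\end{enumerate}
The product in (b) is empty if $n\le 2\kappa+1$, and nonzero if $p$ is regular. Its non-vanishing in general is the higher Leopoldt conjecture, which we do not prove. We show that this conjecture is {\it equivalent} to the classicality in all genera of certain $p$-adic limits of Eisenstein series of level one (cf.\ Corollary \ref{cor:serre}).

Let us compare this with earlier work. Panchishkin \cite{Pa} interpolated the nondegenerate Fourier coefficients of Siegel Eisenstein series. For $\kappa>n+1$, Takemori \cite{Ta} obtained Eisenstein series with Fourier expansions of the shape used here, allowing quadratic characters, and $\Lambda$-adic families through them. The closest result to (a) is due to B\"ocherer, Gunji and Kikuta \cite{BGK}. They reach $\kappa\ge(n+1)/2$ when the level is an odd prime and $\psi^2$ is trivial, and in that case they also construct the singular Eisenstein series of smaller weight. For non-quadratic characters they assume $\kappa>n+1$. Our \S2 extends their calculation, which rests on work of Shimura \cite{S2,S3,S4} (see also Feit \cite{Fe}), to all levels and characters. We work directly at the reflected point of the Eisenstein series, so no functional equation at the ramified primes is needed.

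Concerning (b), Nagaoka \cite{Na} and Katsurada--Nagaoka \cite{KN} identified $p$-adic Eisenstein series of weights $1$ and $2$ with genus theta series. B\"ocherer and Kikuta \cite{BK1,BK2} treated all weights for $M=1$ and $p>2\kappa+1$, assuming either $n\le2\kappa+1$ or the non-vanishing of $p$-adic zeta values. They ask in \cite{BK2} whether $p>2\kappa+1$ is necessary; Corollary \ref{cor:serre} shows that it is not. We know of no earlier converse statement such as (c) for $n>1$.

\begin{notation}
We fix an isomorphism $\C\simeq\C_p$, and write $\cO$ for the valuation ring of $\C_p$ and $\mathbb{D}$ for its maximal ideal. For $d\in\Z_p^\times$, define $\langle d\rangle$ and $s(d)\in\Z_p$ by $\langle d\rangle=\omega(d)^{-1}d=u^{s(d)}$. We view $\varepsilon$ as the Dirichlet character $d\mapsto\varepsilon(\langle d\rangle)$. A Dirichlet character is called trivial if its conductor is $1$. By $L^N(s,\phi)$ we mean the $L$-function of the primitive character attached to $\phi$, with the Euler factors at the primes dividing $N$ removed. The letter $l$ denotes a prime, $\varphi$ is Euler's function, $e(z)=\exp(2\pi\sqrt{-1}z)$, $e_l$ is the corresponding character of $\Q_l/\Z_l$, and $T[g]={}^tgTg$.

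Let $\Sym_n^*(\Z)$ be the set of half-integral symmetric matrices of degree $n$. An element $T$ of rank $r$ is $\GL(n,\Z)$-equivalent to $\mathrm{diag}(T',0_{n-r})$ with $T'$ nondegenerate, and $r$, $T'$ always have this meaning. Put $\mathfrak{D}_T=2^{2[r/2]}\det T'$. For even $r$, write $(-1)^{r/2}\mathfrak{D}_T=\mathfrak{d}_T\mathfrak{f}_T^2$, where $\mathfrak{d}_T$ is $1$ or a fundamental discriminant, and let $\xi_T$ be the Kronecker character of $\mathfrak{d}_T$. For $r=0$ all of these are $1$. A factor with exponent $\delta_r$ is present if $r$ is even and omitted if $r$ is odd.

The space $\sM_\kappa(\Gamma_0(N),\psi)^{(n)}$ consists of the holomorphic Siegel modular forms of genus $n$ and weight $\kappa$ on which $\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]\in\Gamma_0(N)^{(n)}$ acts by $\psi(\det D)$. A Hecke eigenform is an eigenfunction of the Hecke operators at all $l\nmid N$. We put $\bq^T=e(\tr(TZ))$ and write $R[[\bq]]^{(n)}$ for the formal expansions $\sum_{T\ge0}A(T)\bq^T$ with coefficients in $R$. The operator $U_{l,n}$ replaces $A(T)$ by $A(lT)$. An expansion is {\it classical} if it is that of a holomorphic Siegel modular form of integral weight for some congruence subgroup. We use two standard properties of a nonzero classical form of genus $n$ and weight $\kappa$.
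\begin{enumerate}
\item[(F1)] We have $\kappa\ge0$. If $2\kappa<n$, the largest rank of a matrix $T$ with $A(T)\ne0$ is exactly $2\kappa$ (cf.\ \cite{Re,Fr}).
\item[(F2)] The numbers $A(T)$ span a finite-dimensional $\overline{\Q}$-vector space. Indeed, the forms of given weight and level are spanned by forms with algebraic coefficients (cf.\ \cite{S1}).
\end{enumerate}
\end{notation}

\section{Siegel Eisenstein series of arbitrary level and character}

In this section we construct the classical members of the family. For $T\in\Sym_n^*(\Z)$, the Siegel series is
\[
b_l(T;X)=\sum_{R\in\Sym_n(\Q_l)/\Sym_n(\Z_l)}e_l(\tr(TR))\,X^{\val_l(\mu_R)},\qquad \mu_R=[\Z_l^n+\Z_l^nR:\Z_l^n].
\]
By \cite{Ki} and \cite[\S3]{S4} (see also \cite[\S2.1]{BGK}),
\begin{equation}\label{eq:siegel}
b_l(T;X)=\frac{(1-X)\prod_{i=1}^{[n/2]}(1-l^{2i}X^2)}
{(1-\xi_T(l)l^{n-r/2}X)^{\delta_r}\prod_{i=[r/2]+1}^{[n/2]}(1-l^{2n+1-2i}X^2)}\,F_l(T';l^{n-r}X).
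\end{equation}
Here $F_l(T';X)\in\Z[X]$ has constant term $1$, and equals $1$ if $l\nmid\mathfrak{D}_T$. These formulas make sense over $\Z_l$, and $F_l$ is unchanged when $T'$ is multiplied by an $l$-adic unit. By \cite[Theorem 3.2]{Kat},
\begin{equation}\label{eq:fe}
F_l(T';l^{-r-1}X^{-1})=F_l(T';X)\times
\begin{cases}
(l^{r+1}X^2)^{-\val_l(\mathfrak{f}_T)}&\text{if $r$ is even},\\
\pm(l^{(r+1)/2}X)^{-\val_l(\mathfrak{D}_T)}&\text{if $r$ is odd}.
\end{cases}
\end{equation}

In \S\S2--3, $N>1$ and $\kappa\ge1$ are arbitrary integers, and $\psi$ is any character modulo $N$ with $\psi(-1)=(-1)^\kappa$. For $w\in\C$, put
\[
P_T^{(n)}(w)=L^N(1-w+r/2,\xi_T\psi)^{\delta_r}\prod_{i=[r/2]+1}^{[n/2]}L^N(1-2w+2i,\psi^2)\prod_{l\nmid N}F_l(T';\psi(l)l^{w-r-1}).
\]
This depends on $T$ only through $T'$, so it is defined for every superscript $n\ge r$. For $T\ge0$ and $n\le2\kappa-1$, put
\[
A^{(n)}_{\kappa,\psi}(T)=2^{[(r+1)/2]-[(n+1)/2]}P_T^{(n)}(\kappa).
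\]
If $\psi^2$ is trivial, we also put, for $T\ge0$ of any degree,
\[
B_{\kappa,\psi}(T)=
\begin{cases}
\frac12A^{(2\kappa-1)}_{\kappa,\psi}(T)&\text{if }r<2\kappa,\\[1mm]
\prod_{l\nmid N}F_l(T';\psi(l)l^{-\kappa-1})&\text{if $r=2\kappa$ and $\xi_T\psi$ is trivial},\\[1mm]
0&\text{otherwise}.
\end{cases}
\]

\begin{thm}\label{thm:eis}
Each of the following expansions of genus $n$ is a nonzero Hecke eigenform in $\sM_\kappa(\Gamma_0(N),\psi)^{(n)}$, fixed by $U_{l,n}$ for all $l\mid N$:
\begin{enumerate}
\item[{\rm(I)}] $G^{(n)}_{\kappa,\psi}=\sum_{T\ge0}A^{(n)}_{\kappa,\psi}(T)\bq^T$, if $\kappa\ge(n+1)/2$;
\item[{\rm(II)}] $\Theta^{(n)}_{\kappa,\psi}=\sum_{T\ge0}B_{\kappa,\psi}(T)\bq^T$, if $\psi^2$ is trivial and $n$ is arbitrary.
\end{enumerate}
\end{thm}

\begin{proof}
The treatment of the gamma factors and of the indefinite terms follows \cite[\S2]{BGK}. Put $\rho=(n+1)/2$, $\alpha=\rho+\sigma$, $\beta=\rho-\kappa+\sigma$ and $Y=\mathrm{Im}\,Z$. For $\mathrm{Re}\,\sigma\gg0$, define
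\begin{multline*}
\mathbf{E}(Z,\sigma)=L^N(\alpha+\beta,\psi)\prod_{i=1}^{[n/2]}L^N(2\alpha+2\beta-2i,\psi^2)\\
\times(\det Y)^\beta\sum_{\{C,D\}}\psi(\det C)\det(CZ+D)^{-\kappa}\,|\det(CZ+D)|^{-2\beta},
\end{multline*}
where $\{C,D\}$ runs over the coprime symmetric pairs modulo $\GL(n,\Z)$. This function has weight $\kappa$ and character $\psi$ under $\Gamma_0(N)^{(n)}$, and continues meromorphically in $\sigma$ (cf.\ \cite{S3}). At $l\nmid N$ it comes from the spherical vector of a degenerate principal series, which is unique up to scalars. Hence it is a Hecke eigenfunction, with eigenvalues entire in $\sigma$. Its leading Laurent coefficient at $\sigma=0$ is therefore also an eigenfunction with the same transformation law. We compute this coefficient from the Fourier expansion.

Since $N>1$, only pairs with $\det C\ne0$ occur. They correspond to the matrices $R=C^{-1}D\in\Sym_n(\Q)$, and $|\det C|$ is the product of the local indices $\mu_R$. By Poisson summation, the $T$-th Fourier coefficient of the second line above is $W_T(Y,\sigma)\prod_{l\nmid N}b_l(T;\psi(l)l^{-\alpha-\beta})$, where
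\[
W_T(Y,\sigma)=(\det Y)^\beta\int_{\Sym_n(\mathbb{R})}\det(V+\sqrt{-1}Y)^{-\alpha}\det(V-\sqrt{-1}Y)^{-\beta}e(-\tr(TV))\,dV.
\]
Thus \eqref{eq:siegel} gives
\begin{equation}\label{eq:fourier}
\mathbf{E}(Z,\sigma)=\sum_{T\in\Sym_n^*(\Z)}P_T^{(n)}(\kappa-2\sigma)\,W_T(Y,\sigma)\,e(\tr(T\,\mathrm{Re}\,Z)).
\end{equation}

Let $t$ be the number of negative eigenvalues of $T$, and put $\Gamma_m(s)=\pi^{m(m-1)/4}\prod_{j=0}^{m-1}\Gamma(s-j/2)$. By \cite[Theorem 4.2, (4.34.K), (4.35.K)]{S2},
\[
W_T(Y,\sigma)=\frac{\Gamma_{n-r}(\rho-\kappa+2\sigma)}{\Gamma_{n-r+t}(\rho-\kappa+\sigma)}\,\Omega_T(Y,\sigma),
\]
where $\Omega_T$ is entire in $\sigma$, and for $t=0$,
\[
\Omega_T(Y,0)=c\,\exp(-2\pi\tr(TY)),\qquad c=(\sqrt{-1})^{-n\kappa}\,2^{n(1+\kappa-\rho)}\pi^{n\rho}\,\Gamma_n(\rho)^{-1}\ne0 .
\]
Up to a constant, $\Gamma_{n-h}(\rho-\kappa+\sigma)$ is $\prod_{j=h+2}^{n+1}\Gamma(j/2-\kappa+\sigma)$. The order $m(h)$ of its pole at $\sigma=0$ is therefore a non-increasing function of $h$, and
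\[
m(h)=\min\{[(n+1)/2],\kappa\}-[(h+1)/2]\qquad\text{for }0\le h\le\min\{n,2\kappa\}.
\]
So every $W_T$ is holomorphic at $\sigma=0$, of order at least $m(r-t)-m(r)$, and
\begin{equation}\label{eq:W}
W_T(Y,0)=2^{-m(r)}c\,\exp(-2\pi\tr(TY))\qquad\text{if }T\ge0.
\end{equation}

Now let $t\ge1$ and $r\le2\kappa$. We claim that one of the following holds:
\begin{enumerate}
\item[(i)] $W_T(Y,0)=0$;
\item[(ii)] $r<2\kappa$ is even and $L^N(1-\kappa+r/2,\xi_T\psi)=0$;
\item[(iii)] $r=2\kappa$ and $\xi_T\psi$ is non-trivial.
\end{enumerate}
Indeed, $m(r-t)>m(r)$ unless $t=1$ and $r$ is even. In that remaining case $\xi_T\psi(-1)=(-1)^{\kappa-r/2+1}$. This gives (iii) if $r=2\kappa$. If $r<2\kappa$, it gives (ii) by the trivial zeros of Dirichlet $L$-functions, except when $\kappa-r/2=1$ and $\xi_T\psi$ is trivial. But then the value is $\zeta(0)\prod_{l\mid N}(1-l^0)$, which vanishes because $N>1$.

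(I) Here $r\le n<2\kappa$, so all $L$-functions in $P_T^{(n)}(\kappa)$ are evaluated at integers $\le0$. Every term of \eqref{eq:fourier} is holomorphic at $\sigma=0$, and those with $t\ge1$ vanish there by (i) or (ii). Hence $\mathbf{E}(Z,\sigma)$ is holomorphic at $\sigma=0$, and $\mathbf{E}(Z,0)=c\,G^{(n)}_{\kappa,\psi}(Z)$ by \eqref{eq:W}.

(II) If $n<2\kappa$, then $\Theta^{(n)}_{\kappa,\psi}$ is a multiple of $G^{(n)}_{\kappa,\psi}$ by definition. Let $n\ge2\kappa$. If $r>2\kappa$, no factor of $P_T^{(n)}(\kappa-2\sigma)$ has a pole at $\sigma=0$. If $r=2\kappa$, the only factor that can have a pole is $L^N(1+2\sigma,\xi_T\psi)$. It has one exactly when $\xi_T\psi$ is trivial, with residue $\varphi(N)/2N$. If $r<2\kappa$, the only factor with a pole is the one with $i=\kappa$, namely $\zeta^N(1+4\sigma)$, with residue $\varphi(N)/4N$. All these poles are simple, so by (i)--(iii) the terms with $t\ge1$ have no pole. By \eqref{eq:W},
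\[
\lim_{\sigma\to0}\sigma\,\mathbf{E}(Z,\sigma)=\frac{c\,\varphi(N)}{2N}\prod_{j=1}^{[n/2]-\kappa}\zeta^N(2j+1)\cdot\Theta^{(n)}_{\kappa,\psi}(Z).
\]

In both cases the Fourier expansion shows that the function is holomorphic in $Z$. For $n=1$, the condition at the cusps follows from the polynomial growth of the coefficients. The constant term is nonzero if $\kappa\ge2$, and the coefficient at $\mathrm{diag}(1,0_{n-1})$ is nonzero if $\kappa=1$. Finally, for $l\mid N$, replacing $T$ by $lT$ changes neither $\xi_T$ (for even $r$) nor the polynomials $F_{l'}(T';X)$ with $l'\nmid N$. Hence both forms are fixed by $U_{l,n}$.
\end{proof}

\section{Genus theta series}

In this section $\psi^2$ is trivial. We express $\Theta^{(n)}_{\kappa,\psi}$ through theta series by the method of primitive Fourier coefficients (cf.\ \cite{Fr,BK1}).

By a lattice we mean a free $\Z$-module $L$ of rank $2\kappa$ with a positive definite quadratic form $Q:L\to\Z$. Its dual $L^\#$ is taken with respect to $(x,y)=Q(x+y)-Q(x)-Q(y)$. An overlattice is a lattice $L'$ with $L\subset L'\subset L\otimes\Q$, on which $Q$ is thus still integral. We use the same term over $\Z_l$. Let $L_T$ be the lattice of a matrix $T>0$ of degree $2\kappa$, and put $\xi_{L_T}=\xi_T$ and $\theta^{(n)}_{L_T}=\sum_{g\in\mathrm{Mat}_{2\kappa\times n}(\Z)}\bq^{T[g]}$. Finally, put
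\[
\st_l(L)=\sum_{j\ge0}(-1)^jl^{j(j-1)/2}\,\#\{\text{overlattices $L'$ with }L'/L\simeq(\Z/l\Z)^j\}.
\]
This number depends only on $L\otimes\Z_l$.

\begin{lem}\label{lem:local}
Let $T>0$ have degree $r=2\kappa$, and suppose that $\xi=\xi_T(l)\ne0$. Then $F_l(T;\xi l^{-\kappa-1})$ is the number of unimodular overlattices of $L_T\otimes\Z_l$.
\end{lem}

\begin{proof}
Let $\nu$ be this number and $f=\val_l(\mathfrak{f}_T)$. Let $S$ be the matrix of the sum of $\kappa$ hyperbolic planes if $\xi=1$. If $\xi=-1$, replace one plane by the norm form of the unramified quadratic extension of $\Z_l$. Every unimodular overlattice of $L_T\otimes\Z_l$ is equivalent to $S$. Evaluating the Gauss sums of these binary forms gives
\[
\int_{\mathrm{Mat}_r(\Z_l)}e_l(-\tr(S[y]R))\,dy=(\xi l^{-\kappa})^{\val_l(\mu_R)}.
\]
By Fourier inversion, $d(T):=b_l(T;\xi l^{-\kappa})$ is Siegel's local density, that is, the density at $T$ of the image of $dy$ under $y\mapsto S[y]$.

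Divide the nonsingular $y$ into cosets $\GL(r,\Z_l)g$. A coset contributes to $d(T)$ exactly when $T[g^{-1}]$ is equivalent to $S$. There are $\nu$ such cosets, and each has $\val_l(\det g)=f$. The maps $y\mapsto yg$ and $V\mapsto V[g]$ multiply volumes by $l^{-rf}$ and $l^{-(r+1)f}$, so each of these cosets contributes $l^fd(S)$. Thus $d(T)=\nu l^fd(S)$.

By \eqref{eq:siegel}, $b_l(T;X)=b_l(S;X)F_l(T;X)$, and
\[
b_l(S;X)=(1-X)(1+\xi l^\kappa X)\prod_{i=1}^{\kappa-1}(1-l^{2i}X^2)
\]
is nonzero at $X=\xi l^{-\kappa}$. Hence $F_l(T;\xi l^{-\kappa})=\nu l^f$, and \eqref{eq:fe} gives the assertion.
\end{proof}

\begin{prop}\label{prop:theta}
For every $n\ge1$,
\[
\Theta^{(n)}_{\kappa,\psi}=\sum_L\frac{\prod_{l\mid N}\st_l(L)}{\#\mathrm{O}(L)}\,\theta_L^{(n)},
\]
where $L$ runs over the classes of lattices such that $\xi_L\psi$ is trivial and $L\otimes\Z_l$ is unimodular for all $l\nmid N$. Moreover, $\st_l(L)=0$ unless the $l$-part of $L^\#/L$ is killed by $l$ (by $4$ if $l=2$). The sum is therefore a finite combination of genus theta series.
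\end{prop}

\begin{proof}
The overlattices counted in $\st_l(L)$ correspond to the subspaces $W$ of the $l$-torsion of $L^\#/L$ on which $Q$ vanishes modulo $\Z$. Suppose that $y\in L^\#/L$ has order $l^m$, with $m\ge2$ if $l$ is odd and $m\ge3$ if $l=2$. Then $v=l^{m-1}y$ is nonzero, isotropic and orthogonal to the whole $l$-torsion. Group the subspaces $W$ according to $W'=W+\mathbb{F}_lv$. If $\dim W'=j$, the group consists of $W'$ and the $l^{j-1}$ complements of $\mathbb{F}_lv$ in $W'$, and their contributions cancel. So $\st_l(L)=0$. In particular, the lattices with nonzero coefficient have bounded determinant, and the sum is finite.

Both sides are now classical of weight $\kappa$. It suffices to treat $n>2\kappa$, since the coefficients at $T$ and at $\mathrm{diag}(T,0)$ agree on each side. By (F1), applied to the difference, we need only compare the coefficients of rank $2\kappa$. Both vanish if $\xi_T\psi$ is non-trivial, so assume that it is trivial.

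The $T$-th coefficient of $\theta_L^{(n)}/\#\mathrm{O}(L)$ is the number of overlattices of $L_{T'}$ isometric to $L$. The coefficient on the right is thus a sum over the overlattices of $L_{T'}$, and it factors over the primes. For $l\nmid N$ the local factor is $F_l(T';\psi(l)l^{-\kappa-1})$, by Lemma \ref{lem:local}. For $l\mid N$ it is $\sum_{L'}\st_l(L')$, summed over the overlattices $L'$ of $L_0=L_{T'}\otimes\Z_l$. Expand this as a sum over chains $L_0\subset L'\subset L''$, and fix $L''$. If $L''/L_0$ has $l$-rank $d$, the Gaussian binomial theorem shows that the sum over $L'$ is
\[
\sum_{j=0}^d(-1)^jl^{j(j-1)/2}\binom{d}{j}_l=\prod_{i=0}^{d-1}(1-l^i).
\]
This is $1$ if $L''=L_0$ and $0$ otherwise. So the local factor is $1$, and the coefficient is $B_{\kappa,\psi}(T)$.
\end{proof}

\section{$p$-adic interpolation and its poles}

We return to the data $p$, $M$, $\chi$, $a$ of \S1. From now on $\psi$ and $N$ are given by \eqref{eq:point}.

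By a {\it weight} we mean a character $\lambda(d)=\eta(d)(1+x)^{s(d)}$, where $\eta$ is an even Dirichlet character and $x\in\mathbb{D}$. We identify two weights if they agree on all $d$ prime to some positive integer. The expression is unique if $\eta$ is primitive of conductor not divisible by $p\bp$. We write $\bz$ for the odd character $d\mapsto d$.

For $\eta$ normalized in this way, Iwasawa's construction of the Kubota--Leopoldt $L$-function (cf.\ \cite[\S7.2]{Wa}) gives a series $\Psi_\eta(X)$ with
\begin{equation}\label{eq:int}
\Psi_\eta\in2\Z_p[\eta][[X]]\quad(\eta\ne1),\qquad X\Psi_1\in2\Z_p[[X]],
\end{equation}
such that $\sL(\lambda):=\Psi_\eta(x)$ satisfies
\[
\sL(\phi\langle\cdot\rangle^t)=L_p(1-t,\phi)\prod_{l\mid M}\bigl(1-\phi(l)\langle l\rangle^tl^{-1}\bigr)
\]
for all even primitive characters $\phi$ and all $t\in\Z_p$. The only pole of $\sL$ is at the trivial weight, and it is simple. We have
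\begin{align}
\sL(\phi\bz^k)&=L^{Mp}(1-k,\phi)&&(k\ge1,\ \phi(-1)=(-1)^k),\label{eq:L1}\\
\lim_{t\to0}t\,\sL(\langle\cdot\rangle^t)&=-\prod_{l\mid Mp}(1-l^{-1}),&&\label{eq:L2}\\
\sL(\bz^{-2j})&=\zeta_p(2j+1)\prod_{l\mid M}(1-l^{-2j-1})&&(j\ge1).\label{eq:L3}
\end{align}

Put $\lambda_X(d)=\chi\omega^a(d)(1+X)^{s(d)}$, so that $\lambda_x=\psi\bz^\kappa$ at $x=x_{\kappa,\varepsilon}$. We define $\cE=\cE^{(n)}_{\chi\omega^a}=\sum_{T\ge0}\cA(T;X)\bq^T$, with coefficients in $\mathrm{Frac}(\Lambda)$, by
\begin{multline}\label{eq:A}
\cA(T;X)=2^{[(r+1)/2]-[(n+1)/2]}\,\sL(\xi_T\lambda_X\bz^{-r/2})^{\delta_r}\\
\times\prod_{i=[r/2]+1}^{[n/2]}\sL(\lambda_X^2\bz^{-2i})\prod_{l\nmid Mp}F_l(T';\lambda_X(l)l^{-r-1}).
\end{multline}
Under the hypotheses of Fact \ref{fact} this is Kawamura's family, because it interpolates the coefficients found in \cite[Theorem 4.2]{Kaw}. The points of $\Sigma$ have the form $\pm u^\kappa-1$, so
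\[
\cD(X):=\prod_{x\in\Sigma}(X-x)\in\Z_p[X].
\]

\begin{thm}\label{thm:family}
Let $p$, $M$, $\chi$ and $n$ be arbitrary.
\begin{enumerate}
\item[{\rm(I)}] The expansion $\overline{\cE}:=\cD\cdot\cE$ belongs to $\Lambda[[\bq]]^{(n)}$.
\item[{\rm(II)}] If $\kappa\ge(n+1)/2$, then $\cE(x_{\kappa,\varepsilon})=G^{(n)}_{\kappa,\psi}$.
\item[{\rm(III)}] If $x=x_{\kappa,\varepsilon}\in\Sigma$, then, with the convention $\Theta^{(n)}_{0,\psi}=1$,
\[
\lim_{t\to0}t\,\cE\bigl((1+x)u^t-1\bigr)=-2^{\kappa-[(n+1)/2]}\frac{\varphi(N)}{N}\prod_{j=1}^{[n/2]-\kappa}\Bigl(\zeta_p(2j+1)\prod_{l\mid M}(1-l^{-2j-1})\Bigr)\,\Theta^{(n)}_{\kappa,\psi}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Assertion (II) follows from \eqref{eq:L1}.

A factor of \eqref{eq:A} has a pole at $x\in\mathbb{D}$ only if $\lambda_x^2=\bz^{2i}$ with $1\le i\le n/2$, or $\lambda_x=\xi_T\bz^{r/2}$ with $r$ even. Either condition implies $x\in\Sigma$. Let $x=x_{\kappa,\varepsilon}\in\Sigma$. At $X=(1+x)u^t-1$ we have $\lambda_X=\psi\bz^\kappa\langle\cdot\rangle^t$. If $r>2\kappa$, no factor has a pole at $t=0$. If $r=2\kappa$, only $\sL(\xi_T\psi\langle\cdot\rangle^t)$ can have one, and it does exactly when $\xi_T\psi$ is trivial. If $r<2\kappa$, the only factor with a pole is $\sL(\langle\cdot\rangle^{2t})$, whose residue is half of \eqref{eq:L2}. In the last two cases, the factors with $i>\kappa$ are given at $t=0$ by \eqref{eq:L3} with $j=i-\kappa$, and the remaining values of $\sL$ by \eqref{eq:L1}. Comparison with the definition of $B_{\kappa,\psi}(T)$ proves (III). We also see that $\cD\cdot\cA(T;X)$ has no pole in $\mathbb{D}$.

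The number of factors $\sL$ in \eqref{eq:A} is $[n/2]+1-[(r+1)/2]$, which is at least $[(n+1)/2]-[(r+1)/2]$. By \eqref{eq:int}, they absorb the power of $2$, even when $p=2$. Hence $\cA(T;X)=g/h$, where $g\in\Lambda$ and $h$ is a product of polynomials $\pm u^{-b}(1+X)^m-1$ with $b\in\Z$ and $m\in\{1,2\}$. Up to a unit, $h$ is a distinguished polynomial. As $\cD g/h$ has no pole in $\mathbb{D}$, the remainder in the Weierstrass division of $\cD g$ by $h$ is zero. This proves (I).
\end{proof}

\section{Classical specializations of $\Lambda$-adic Siegel Eisenstein series}

In this section we prove the converse. To make it independent of the normalization of $\cE$, we use leading terms. For $x\in\mathbb{D}$, let $o(x)\ge-1$ be the least order at $x$ of the functions $\cA(T;X)$, and put
\[
\cE_x:=\bigl((X-x)^{-o(x)}\cE(X)\bigr)\big|_{X=x}\ne0.
\]
If a $\mathrm{Frac}(\Lambda)$-multiple of $\cE$ has a nonzero specialization at $x$, that specialization is proportional to $\cE_x$.

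\begin{lem}\label{lem:weight}
If $\cE_x$ is classical of weight $\kappa$, then $x=x_{\kappa,\varepsilon}$ for some $\varepsilon$.
\end{lem}

\begin{proof}
Let $\|\cdot\|$ be the supremum of the $p$-adic absolute values of the coefficients of a $q$-series. We use the following form of Katz's $q$-expansion principle for generalized $p$-adic modular functions (cf.\ \cite[Chapter V]{Kz}): if $f_0,\dots,f_h$ are elliptic modular forms for $\Gamma_1(N')$ of weights $k_0,\dots,k_h$, and $v\in1+\bp N'\Z_p$, then
\begin{equation}\label{eq:katz}
\Bigl\|\sum_iv^{k_i}f_i\Bigr\|=\Bigl\|\sum_if_i\Bigr\|.
\end{equation}
It expresses that the diamond operator of $v$ preserves the integrality of $q$-expansions.

For $g\in\cO[[X]]$ and $y\in\mathbb{D}$ we have $(g(X)-g(y))/(X-y)\in\cO[[X]]$. Dividing $\overline{\cE}$ by a power of $X-x$, we therefore obtain $\mathcal{F}\in\cO[[X]][[\bq]]^{(n)}$ such that $\mathcal{F}(x)$ is a nonzero multiple of $\cE_x$. Choose distinct integers $\kappa_1,\kappa_2,\ldots>n$, congruent to $a$ modulo $\varphi(\bp)$, with $x_i:=u^{\kappa_i}-1\ne x$. By Theorems \ref{thm:eis} and \ref{thm:family}, $\mathcal{F}(x_i)$ is a modular form of weight $\kappa_i$ and level $Mp$. Choose a multiple $N_1$ of $Mp$ such that $\mathcal{F}(x)$ is modular for the principal congruence subgroup of level $N_1$.

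A nonzero holomorphic function cannot vanish at $\sqrt{-1}Y$ for all rational $Y>0$. So there is a positive definite $S\in\Sym_n(\Z)$ such that the restriction of $\mathcal{F}(x)$ to the curve $Z=\tau S$ is nonzero. Substituting $\bq^T\mapsto q^{\tr(ST)}$ in $\mathcal{F}$ gives $f(X)\in\cO[[X]][[q]]$ with $f(x)\ne0$. The series $f(x)$ and $f(x_i)$ are elliptic modular forms for $\Gamma_1(N')$, where $N'=N_1\det S$, of weights $n\kappa$ and $n\kappa_i$.

Fix $h\ge1$ and put $\gamma=\max\{|x|_p,|p|_p\}<1$. Let $c_1,\dots,c_h$ be the values at $x$ of the Lagrange basis polynomials for the nodes $x_1,\dots,x_h$. Division by $\prod_{i\le h}(X-x_i)$ shows that $|g(x)-\sum_ic_ig(x_i)|_p\le\gamma^h$ for every $g\in\cO[[X]]$. Apply this to the coefficients of $f(X)$ and of $(1+X)^{nN'}f(X)$. With $v=u^{N'}$, we get
\[
\Bigl\|f(x)-\sum_ic_if(x_i)\Bigr\|\le\gamma^h,\qquad
\Bigl\|(1+x)^{nN'}f(x)-\sum_ic_iv^{n\kappa_i}f(x_i)\Bigr\|\le\gamma^h.
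\]
By \eqref{eq:katz}, the first inequality gives $\|v^{n\kappa}f(x)-\sum_ic_iv^{n\kappa_i}f(x_i)\|\le\gamma^h$. Hence
\[
\bigl\|\bigl((1+x)^{nN'}-v^{n\kappa}\bigr)f(x)\bigr\|\le\gamma^h\qquad\text{for all }h.
\]
Thus $(1+x)u^{-\kappa}$ is a root of unity. It lies in $1+\mathbb{D}$, so its order is a power of $p$.
\end{proof}

\begin{lem}\label{lem:prime}
For each $r\ge1$, infinitely many primes occur as $\mathfrak{D}_T$ with $0<T\in\Sym_r^*(\Z)$.
\end{lem}

\begin{proof}
For $m\ge1$, let $2T$ be the tridiagonal matrix with diagonal $(2,\dots,2,2m)$ and entries $1$ next to the diagonal. It is positive definite, of determinant $2mr-(r-1)$. So $\mathfrak{D}_T$ is $2mr-(r-1)$ for even $r$, and $mr-(r-1)/2$ for odd $r$. Dirichlet's theorem applies to both progressions.
\end{proof}

The next lemma is a standard consequence of Brumer's theorem \cite{Br}: the $p$-adic logarithms of multiplicatively independent algebraic units are linearly independent over $\overline{\Q}$.

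\begin{lem}\label{lem:brumer}
Let $\phi$ run over the even primitive Dirichlet characters whose conductor has at least two distinct prime factors. Then the numbers $L_p(1,\phi)$ are linearly independent over $\overline{\Q}$.
\end{lem}

\begin{proof}
Let $\mathcal{U}$ be the group of all units of cyclotomic fields. For $\phi$ of conductor $f$, put
\[
c_\phi=\sum_{b\in(\Z/f\Z)^\times}\phi(b)^{-1}\otimes(1-e(b/f))\in\overline{\Q}\otimes_\Z\mathcal{U}.
\]
The linear extensions of $\log|\cdot|$ and $\log_p$ send $c_\phi$ to nonzero algebraic multiples of $L(1,\phi)$ and $L_p(1,\phi)$, respectively (cf.\ \cite[Theorems 4.9 and 5.18]{Wa}). In particular $c_\phi\ne0$. The $c_\phi$ lie in distinct eigenspaces for the Galois action on $\mathcal{U}$, so they are linearly independent. By Brumer's theorem, $\log_p$ is injective on $\overline{\Q}\otimes\mathcal{U}$.
\end{proof}

\begin{prop}\label{prop:converse}
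Let $x=x_{\kappa,\varepsilon}$ with $\kappa\le n/2$. If $\cE_x$ is classical, then $x\in\Sigma$ and
\begin{equation}\label{eq:nec}
\zeta_p(2j+1)\ne0\qquad\text{for }1\le j\le[(n-1)/2]-\kappa.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:weight} the weight of $\cE_x$ is $\kappa$, and $\kappa\ge0$ by (F1).

Suppose first that $2\kappa<n$. Let $r_1>2\kappa$ be the largest odd integer $\le n$. By Lemma \ref{lem:prime}, there is $T_1\ge0$ of rank $r_1$ such that $\mathfrak{D}_{T_1}$ is a prime $l\nmid Mp$. By \eqref{eq:fe}, $F_l(T_1';X)=1\pm l^{(r_1+1)/2}X$. So the last product in \eqref{eq:A} for $T_1$ takes at $x$ the value
\[
1\pm\psi(l)l^{\kappa-(r_1+1)/2}\ne0.
\]
By (F1), the coefficient of $\cE_x$ vanishes at $T_1$ and is nonzero at some $T_0$ of rank $2\kappa$. Hence $\cA(T_0;X)/\cA(T_1;X)$ has a pole at $x$. This quotient is a function regular at $x$ times
\[
\sL(\xi_{T_0}\lambda_X\bz^{-\kappa})\prod_{i=\kappa+1}^{[(n-1)/2]}\sL(\lambda_X^2\bz^{-2i}).
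\]
Only the first factor can have a pole at $x$. It follows that $\xi_{T_0}\psi$ is trivial, so $x\in\Sigma$; note that $\xi_{T_0}$ is trivial if $\kappa=0$. Since that pole is simple, none of the other factors vanishes at $x$. By \eqref{eq:L3}, this is \eqref{eq:nec}.

Now let $2\kappa=n$, so that \eqref{eq:nec} is vacuous, and suppose that $x\notin\Sigma$. Then $\psi$ is non-trivial and $\cE$ is regular at $x$. Let $T>0$ be such that $\mathfrak{D}_T$ is a prime $l\nmid Mp$. Then $\mathfrak{f}_T=1$, so every polynomial $F_{l'}(T;X)$ equals $1$ by \eqref{eq:fe}, and $\xi_T\psi$ has conductor $l\cdot\mathrm{cond}(\psi)$. Therefore $\cA(T;x)=\sL(\xi_T\psi)$, which is a nonzero algebraic multiple of $L_p(1,\xi_T\psi)$. By Lemmas \ref{lem:prime} and \ref{lem:brumer}, these numbers span an infinite-dimensional $\overline{\Q}$-space. In particular $\cE_x=\cE(x)$, and we have a contradiction to (F2).
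\end{proof}

We can now state the main theorem, which extends Fact \ref{fact} and adds its converse.

\begin{thm}\label{thm:main}
Let $p$ be any prime, $\chi$ any Dirichlet character of modulus $M$ prime to $p$, and $a$ an integer with $\chi\omega^a$ even. Let $n\ge1$, and let $\Sigma$ be defined by \eqref{eq:exc}. Then $\overline{\cE}=\cD\cdot\cE^{(n)}_{\chi\omega^a}$ lies in $\Lambda[[\bq]]^{(n)}$, and the following hold for every $x\in\mathbb{D}$.
\begin{enumerate}
\item[{\rm(I)}] The specialization $\overline{\cE}(x)$ is a nonzero classical form if and only if $x=x_{\kappa,\varepsilon}$ and either
\begin{enumerate}
\item[{\rm(Ia)}] $\kappa\ge(n+1)/2$, or
\item[{\rm(Ib)}] $x\in\Sigma$ and $\zeta_p(2j+1)\ne0$ for $1\le j\le[n/2]-\kappa$.
\end{enumerate}
\item[{\rm(II)}] In these cases $\overline{\cE}(x)$ is a multiple of $G^{(n)}_{\kappa,\psi}$ or of $\Theta^{(n)}_{\kappa,\psi}$, respectively. It is a Hecke eigenform in $\sM_\kappa(\Gamma_0(N),\psi)^{(n)}$, and its $U_{l,n}$-eigenvalue is $1$ for every $l\mid Mp$.
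\item[{\rm(III)}] If $x\notin\Sigma$ and $x$ is not as in {\rm(Ia)}, then no $\mathrm{Frac}(\Lambda)$-multiple of $\cE$ specializes at $x$ to a nonzero classical form.
\end{enumerate}
\end{thm}

\begin{proof}
Theorems \ref{thm:eis} and \ref{thm:family} give the integrality, the sufficiency in (I), and (II). Lemma \ref{lem:weight} and Proposition \ref{prop:converse} give (III), and hence the necessity in (I) for $x\notin\Sigma$. If $x\in\Sigma$ and (Ib) fails, then $\overline{\cE}(x)=0$ by Theorem \ref{thm:family}\,(III).
\end{proof}

Finally, we apply this to $p$-adic Eisenstein series in the sense of Serre \cite{Se}. For even $k>n+1$, let $E_k^{(n)}$ be the Siegel Eisenstein series of level one with constant term $1$.

\begin{cor}\label{cor:serre}
Let $p$ be any prime, $a$ an even integer, $\kappa\ge1$ and $\psi=\omega^{a-\kappa}$. Let $k_m\to\infty$ be integers with $k_m\equiv a\pmod{\varphi(\bp)}$ which converge to $\kappa$ in $\Z_p$.
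\begin{enumerate}
\item[{\rm(I)}] If $\kappa\ge(n+1)/2$, then $E^{(n)}_{k_m}$ converges $p$-adically, uniformly in $T$, to a multiple of the form $G^{(n)}_{\kappa,\psi}$ of level $p$.
\item[{\rm(II)}] If $\psi^2$ is trivial and $\zeta_p(2j+1)\ne0$ for $1\le j\le[n/2]-\kappa$, then it converges uniformly to the combination of genus theta series $\Theta^{(n)}_{\kappa,\psi}/B_{\kappa,\psi}(0)$ of level $p$.
\item[{\rm(III)}] If $\kappa\le n/2$ and $E^{(n)}_{k_m}$ converges coefficientwise to a classical form, then $\psi^2$ is trivial and \eqref{eq:nec} holds.
\end{enumerate}
In particular, when $\psi^2$ is trivial, the limit exists and is classical in every genus if and only if $\zeta_p(2j+1)\ne0$ for all $j\ge1$.
\end{cor}

\begin{proof}
Take $M=1$, $x=u^\kappa-1$ and $x_m=u^{k_m}-1$. Then $N=p$; for $p=2$ this holds because $\kappa$ is necessarily even. By the classical formula for the Fourier coefficients (cf.\ \cite[Lemma 2.1]{Kaw}), the $T$-th coefficient of $E^{(n)}_{k_m}$ is $\cA(T;x_m)/\cA(0;x_m)$ multiplied by $F_p(T';p^{k_m-r-1})$ and by Euler factors at $p$ or their inverses. All these multipliers are congruent to $1$ modulo $p^{k_m-n-1}$.

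In cases (I) and (II), $\overline{\cE}(x)$ is a nonzero multiple of the stated form. Its constant term is nonzero. For $\kappa\ge2$ this was noted in \S2, and for $\kappa=1$ it holds because $\psi$ is odd of conductor $p$. Since $\overline{\cE}\in\Lambda[[\bq]]^{(n)}$, the convergence $\overline{\cE}(x_m)\to\overline{\cE}(x)$ is uniform, and (I) and (II) follow.

In case (III), convergence forces every quotient $\cA(T;X)/\cA(0;X)$ to be regular at $x$. The limit is then a nonzero multiple of $\cE_x$, and Proposition \ref{prop:converse} applies.
\end{proof}

\begin{rem}
For odd $n$, the conditions (Ib) and \eqref{eq:nec} on zeta values coincide. For even $n$, one case concerning other normalizations of $\cE$ remains. If $x\in\Sigma$, $2\kappa<n$, condition \eqref{eq:nec} holds and $\zeta_p(n-2\kappa+1)=0$, then $\overline{\cE}(x)=0$, and we have not decided whether the leading term $\cE_x$ is classical. This case does not occur for regular $p$, and under the higher Leopoldt conjecture it never occurs.
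\end{rem}

\end{document}
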